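# Kolmogorov widths of mixed smoothness classes in $L_q$, $1\le q<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the order of the Kolmogorov and linear widths of the class $\mathbf H^r_p$ of functions with bounded mixed difference in $L_q$, for all $1\le q\le p\le2$, $r>0$ and $d\ge2$. This settles Open Problem 4.5 of Dũng, Temlyakov and Ullrich. We extend the result to Besov classes, where hyperbolic crosses turn out not to be always optimal. We also find the order of $d_m(\mathbf W^r_1,L_q)$ for $1<q<2$ (their Open Problem 4.4), and determine it for $q=1$ up to a power of $\log\log m$.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$. The Kolmogorov and linear widths of $\mathbf F\subset L_q(\mathbb T^d)$ are
$$d_m(\mathbf F,L_q)=\inf_{\dim L\le m}\ \sup_{f\in\mathbf F}\operatorname{dist}_q(f,L),\qquad \lambda_m(\mathbf F,L_q)=\inf_{\operatorname{rank}R\le m}\ \sup_{f\in \mathbf F}\|f-Rf\|_q .$$
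Clearly $d_m\le\lambda_m$. Functions are real; complex scalars only change constants. Throughout,
$$\ell=(\log m)^{d-1},\qquad m\to\infty .$$

Let $A_t$, $t\in\mathbb N_0^d$, be the tensor products of dyadic de la Vallée Poussin blocks. The class $\mathbf B^r_{p,\theta}$ is the unit ball of the norm $\|(2^{r|t|_1}\|A_tf\|_p)_t\|_{\ell_\theta}$. Up to constants, $\mathbf H^r_p=\mathbf B^r_{p,\infty}$ is the class with bounded mixed difference. For a fixed $\alpha\in\mathbb R^d$, put
$$\mathbf W^r_1=\{F*\phi:\|\phi\|_1\le1\},\qquad F(x)=\prod_{i=1}^d\Big(1+2\sum_{l\ge1}l^{-r}\cos(2\pi lx_i-\alpha_i\pi/2)\Big).$$

### Previous results

For $1<p,q<\infty$ and large enough $r$, the order of $d_m(\mathbf H^r_p,L_q)$ is known if $\max(p,q)\ge2$, by work of Temlyakov, Galeev and Dinh Dũng (see [3] and [2, §4.3]). Galeev [4] settled the case $1<p\le q\le2$ in 1990.

The remaining triangle $1\le q<p<2$ is Open Problem 4.5 in [2]. For linear widths it is part of Open Problem 4.8. The best bounds I know of there are
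$$m^{-r}\ell^{\,r+1/2}\lesssim d_m(\mathbf H^r_p,L_q)\lesssim m^{-r}\ell^{\,r+1/p}.$$
The lower bound is inherited from $p\ge 2$, and the upper bound comes from hyperbolic crosses. The order of $d_m(\mathbf W^r_1,L_q)$ for $1\le q<2$ is Open Problem 4.4 in [2].

The recent solutions of several problems in $L_\infty$ [1, 10] proceed through entropy numbers. That route cannot give the results below. For $r>1$, the entropy numbers of $\mathbf H^r_p$ in $L_q$ have order $m^{-r}\ell^{r+1/2}$ [2, §6], and those of $\mathbf W^r_1$ have order $m^{-r}\ell^r(\log m)^{1/2}$ [10].

### New results

**Theorem 1.** If $1\le q\le p\le2$ and $r>0$, then
$$d_m(\mathbf H^r_p,L_q)\asymp\lambda_m(\mathbf H^r_p,L_q)\asymp m^{-r}(\log m)^{(d-1)(r+1/p)}.$$

The new cases are $1\le q<p<2$ and $p=q=1$. Theorem 1 is the case $\theta=\infty$, $p\le2$ of the next result.

**Theorem 2.** Let $1\le p,\theta\le\infty$, $p_*=\min(p,2)$, $1\le q\le p_*$ and $\tau=\max(q,\theta)$. Assume that $r>0$ if $\tau\ge p_*$, and that $r>\max\{1,(d-1)(1/\tau-1/p_*)\}$ if $\tau<p_*$. Then
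$$d_m(\mathbf B^r_{p,\theta},L_q)\asymp\lambda_m(\mathbf B^r_{p,\theta},L_q)\asymp m^{-r}\ell^{\,r+1/p_*-1/\tau}.$$
The lower bound holds for every $r>0$.

I claim no novelty in Theorem 2 when $q=2$, when $p=q>1$, or when $p,\theta\ge2$; see [2, 5, 11]. When $\tau<p_*$, the widths are $o((\ell/m)^r)$. Hyperbolic cross polynomials are then not optimal, since a single harmonic shows that their error is $\gtrsim(\ell/m)^r$.

**Theorem 3.** If $1<q<2$ and $\beta=r-1+1/q>0$, then
$$d_m(\mathbf W^r_1,L_q)\asymp\lambda_m(\mathbf W^r_1,L_q)\asymp m^{-\beta}\ell^{\,\beta+1/q}.$$
For $q=1$ and $r>0$,
$$(\log\log m)^{-2d}\,m^{-r}\ell^{\,r+1}\lesssim d_m(\mathbf W^r_1,L_1)\le\lambda_m(\mathbf W^r_1,L_1)\lesssim m^{-r}\ell^{\,r+1}.$$

Two questions remain open here: the $\log\log m$ factor in Theorem 3, and small $r$ in the case $\tau<p_*$ of Theorem 2.

### Method

The starting point is the scheme of Vasil'eva [12], which builds on Gluskin's method [6]. One inscribes in the class flat vectors with a tuned number of nonzero entries per block. One then averages over signs and positions, so that the approximating subspace enters only through the trace of a projection. We use the dual form of this argument, as do Malykhin and Ryutin [8].

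The usual reduction from $L_q$ to a mixed sequence norm loses powers of $\ell$, so we work in $L_1$ itself. Two further ingredients make this possible. A pruning lemma makes the dual vectors bounded (§3). A convex potential then passes from single wavelets to sparse sums (§4).

## 2. Wavelet layers

Constants $c,C$, and those implicit in $\lesssim$, may depend on $d,r,p,q,\theta,\alpha$. They never depend on $n$, $m$ or the approximating subspace. We write $|\cdot|_p$ for $\ell_p$ norms, $|A|$ for measure and $\#$ for cardinality.

Fix a real Daubechies wavelet $\psi$ with more than $r+10$ continuous derivatives and vanishing moments. On $\mathbb T$, put $\psi_{-1,0}=1$ and
$$\psi_{j,\mu}(t)=\sum_{z\in\mathbb Z}\psi(2^j(t+z)-\mu),\qquad j\ge0,\quad 0\le\mu<2^j.$$

For a *shape* $s\in\{-1,0,1,\dots\}^d$, put $s_i^+=\max(s_i,0)$ and $|s|=\sum_i s_i^+$. The *block* $\mathcal D_s$ indexes the $2^{|s|}$ products $\psi_I=\bigotimes_i\psi_{s_i,\mu_i}$. Each index $I$ has an associated dyadic box with sides $2^{-s_i^+}$. Let $I^*$ be this box dilated about its centre by a large fixed factor, taken modulo 1.

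The $\psi_I$ form an orthogonal basis of $L_2$, and for $I\in\mathcal D_s$,
$$\|\psi_I\|_2^2=2^{-|s|},\qquad|\psi_I|\le C\mathbf 1_{I^*},\qquad\sum_{J\in\mathcal D_s}\mathbf 1_{J^*}\le C.\tag{1}$$

For $f=\sum c_I\psi_I$, write $c_s=(c_I)_{I\in\mathcal D_s}$. We use the standard characterization
$$\|f\|_{\mathbf B^r_{p,\theta}}\asymp\big\|\big(2^{(r-1/p)|s|}|c_s|_p\big)_s\big\|_{\ell_\theta},\qquad 1\le p,\theta\le\infty.\tag{2}$$
See [13] for $\mathbb R^d$. On the torus, let $\Delta_s$ be the projection onto block $s$. Tensorizing the univariate Jackson and Bernstein estimates shows that $\Delta_sA_t$ and $A_t\Delta_s$ have $L_p$ operator norms $\lesssim2^{-(r+1)|s-t|_1}$, and (2) follows.

The $n$-th *layer* is $\Lambda=\bigcup_{|s|=n}\mathcal D_s$. It has $k=k_n\asymp(n+1)^{d-1}$ blocks and $N=N_n=k2^n$ elements. If $N\asymp m$, then
$$k\asymp\ell,\qquad 2^{-n}\asymp\ell/m.\tag{3}$$
Interpolation between $p=1$ and $p=2$ gives
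$$\Big\|\sum_{I\in\Lambda}c_I\psi_I\Big\|_p\lesssim2^{-n/p}|c|_p,\qquad1\le p\le2.\tag{4}$$

Put $\Psi(x)=(\psi_I(x))_{I\in\Lambda}$. Every orthogonal projection $P$ in $\mathbb R^\Lambda$ satisfies the trace identity
$$\int|P\Psi|_2^2\,dx=2^{-n}\operatorname{tr}P.\tag{5}$$
By (1), $|\Psi(x)|_2^2\le Ck$. We can therefore fix a constant $\delta>0$ such that
$$\int_B|\Psi|_2^2\,dx\le k/32\quad\text{whenever }|B|\le\delta.\tag{6}$$

For $I,J\in\Lambda$, let $\rho(I,J)$ be the $\ell_\infty$ distance between their shapes. Comparing side lengths in a coordinate where this distance is attained gives
$$|I^*\cap J^*|\lesssim2^{-n-\rho(I,J)}.\tag{7}$$

## 3. A layer is rigid in $L_1$

**Lemma 1.** For $\mathcal B\subset\Lambda$ and $t\ge1$,
$$\Big|\Big\{\sum_{I\in\mathcal B}\mathbf 1_{I^*}\ge t\Big\}\Big|\lesssim(\#\mathcal B)^2\,2^{-n}\,2^{-ct^{1/d}}.$$

*Proof.* By (1), a point of this set lies in boxes of at least $t/C$ different shapes. A subset of $\mathbb Z^d$ of $\ell_\infty$ diameter $D$ has at most $(D+1)^d$ elements. Hence the point lies in $I^*\cap J^*$ for some $I,J\in\mathcal B$ with $\rho(I,J)\ge ct^{1/d}-1$. Sum (7) over these pairs. ∎

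**Lemma 2 (pruning).** For each $\eta>0$ there is a constant $T$, independent of $n$, with the following property. For every orthogonal projection $P$ in $\mathbb R^\Lambda$ there are measurable sets $G_I\subset I^*$ such that
$$\sum_I|I^*\setminus G_I|\le\eta k,\qquad\sum_I|P_{JI}|\mathbf 1_{G_I}(x)\le T\quad\text{for all }J\text{ and }x.$$

*Proof.* For $J\in\Lambda$ and $j\ge1$, put
$$\mathcal B_{J,j}=\{I:2^{-j}<|P_{JI}|\le2^{1-j}\}.$$
The rows of $P$ have Euclidean norm at most 1, so $\#\mathcal B_{J,j}\le4^j$. For $t\ge1$ to be chosen, let
$$E_{J,j}=\Big\{\sum_{I\in\mathcal B_{J,j}}\mathbf 1_{I^*}\ge t2^{j/2}\Big\},\qquad G_I=I^*\setminus\bigcup_{(J,j):\,I\in\mathcal B_{J,j}}E_{J,j}.$$
By Lemma 1,
$$\sum_I|I^*\setminus G_I|\le\sum_{J,j}4^j|E_{J,j}|\le Ck\sum_{j\ge1}64^j\,2^{-c(t2^{j/2})^{1/d}}.$$
This is at most $\eta k$ for large $t=t(\eta)$.

Now fix $J$, $j$ and $x$. If $x\in E_{J,j}$, then $x$ lies in no $G_I$ with $I\in\mathcal B_{J,j}$. Otherwise it lies in fewer than $t2^{j/2}$ of them. Thus
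$$\sum_I|P_{JI}|\mathbf 1_{G_I}(x)\le\sum_{j\ge1}2^{1-j}t2^{j/2}\le5t.\qquad∎$$

Put $\varphi(e)=\min(e^2,|e|)$.

**Lemma 3.** Let $L\subset L_1$ have dimension at most $N/2$, and let $|\mathbb T^d\setminus A|\le\delta$. Then for all choices of $y_I\in L$,
$$\sum_{I\in\Lambda}\int_A\varphi(\psi_I-y_I)\,dx\ge ck.$$

*Proof.* Expand the $y_I$ in a basis of $L$. This shows that $Y(x)=(y_I(x))_I$ lies, for almost every $x$, in a fixed subspace of $\mathbb R^\Lambda$ of dimension at most $N/2$. Let $P$ be the projection onto its orthogonal complement. Then $PY=0$ and $\operatorname{tr}P\ge N/2$.

Apply Lemma 2 and define
$$\widetilde\Psi=(\psi_I\mathbf 1_{G_I\cap A})_I,\qquad g=P\widetilde\Psi.$$
By (1) and (6), a small constant $\eta$ ensures that $\int|\Psi-\widetilde\Psi|_2^2\le k/16$. The vector $g$ vanishes outside $A$ and satisfies
$$\langle g,Y\rangle=0,\qquad |g_I|\le CT,\qquad \int|g|_2^2\le k.$$
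By (5) and the Cauchy–Schwarz inequality,
$$\int\langle g,\Psi\rangle\ge k/2-\sqrt{k/16}\,\sqrt k=k/4.$$

For $|a|\le1$ and all real $e$, we have $\varphi(e)\ge ae-a^2/4$. Apply this with $a=bg_I(x)$, where $b=\min\{1/2,1/(CT)\}$. We obtain
$$\sum_I\int_A\varphi(\psi_I-y_I)\ge bk/4-b^2k/4\ge bk/8.\qquad∎$$

## 4. Sparse sums and the lower bound

Below, $\sigma_I$ and $\sigma_i$ denote independent uniform random signs.

**Proposition 4.** Let $v$ be an integer with $2^n/k\le v\le2^n$, and let $L\subset L_1$ have dimension at most $N/2$. Then there is $\Omega\subset\Lambda$, with at most $v$ elements in each block, such that
$$\mathbb E\operatorname{dist}_1\Big(\sum_{I\in\Omega}\sigma_I\psi_I,\ L\Big)\ge c\,(vk2^{-n})^{1/2}.$$

*Proof.* Put $a=(vk2^{-n})^{-1/2}\le1$ and $h(t)=\sqrt{1+t^2}-1$. Define
$$\Phi(f)=\min_{y\in L}\int h(f-y),\qquad\Gamma_I(f)=\frac{\Phi(f+a\psi_I)+\Phi(f-a\psi_I)}2-\Phi(f).$$
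Since $|t|-1\le h(t)\le|t|$, the minimum exists and $\Phi(f)\le\operatorname{dist}_1(f,L)$. The function $\Phi$ is convex and $h''\le1$, so
$$0\le\Gamma_I(f)\le\tfrac12a^22^{-n}=\frac1{2vk}.\tag{8}$$

*Step 1: the average gain.* Put $\delta_1=\delta h(1)$. We claim that, for a constant $c_1\in(0,1]$,
$$\Phi(f)\le\delta_1\quad\Longrightarrow\quad\sum_I\Gamma_I(f)\ge\frac{c_1N}{vk}.\tag{9}$$

Let $z=f-y$ be the optimal residual. By optimality, $\int h'(z)w=0$ for all $w\in L$. By Markov's inequality, the set $A=\{|z|\le1\}$ has complement of measure at most $\delta$.

The remainder $h(z+e)-h(z)-h'(z)e$ is always nonnegative. If $|z|\le1$, it is at least $c\varphi(e)$, because $h''\ge5^{-3/2}$ on $[-2,2]$.

Write the optimal residual of $f\pm a\psi_I$ as $z\pm a(\psi_I-y_I^\pm)$ with $y^\pm_I\in L$. Since $\varphi(ae)\ge a^2\varphi(e)$,
$$\Phi(f\pm a\psi_I)\ge\Phi(f)\pm a\int h'(z)\psi_I+ca^2\int_A\varphi(\psi_I-y_I^\pm).$$
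Average over the two signs, sum over $I$, and apply Lemma 3. As $a^2k=N/(vk)$, this proves (9).

*Step 2: accumulating the gain.* Let $M=\lceil c_1vk/2\rceil$. Choose $I_1,\dots,I_M$ successively at random, independently of the signs. Each index is uniform among those not yet chosen whose block contains fewer than $v$ chosen indices.

After $t<M$ steps, the number of excluded indices is at most
$$t+(t/v)2^n\le2t2^n/v<c_1N.$$
So the process is well defined. By (8) and (9), whenever $\Phi(f)\le\delta_1$, the mean of $\Gamma_I(f)$ over the admissible indices is at least $c_1/(2vk)$.

Therefore $f_t=a\sum_{i\le t}\sigma_i\psi_{I_i}$ satisfies
$$\mathbb E\Phi(f_{t+1})\ge\mathbb E\Phi(f_t)+\frac{c_1}{2vk}\,\mathbb P\{\Phi(f_t)\le\delta_1\}.$$
If $\mathbb E\Phi(f_M)<\delta_1/2$, then monotonicity and Markov's inequality show that all these probabilities are at least $1/2$. In that case $\mathbb E\Phi(f_M)\ge c_1^2/8$. In either case,
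$$\mathbb E\operatorname{dist}_1(f_M,L)\ge\min(\delta_1/2,\ c_1^2/8).$$
Fix a realization $\Omega$ of the indices for which the expectation over the signs is at least this large, and divide by $a$. ∎

**Proof of the lower bound in Theorem 2.** Take the least $n$ with $N\ge2m$. Let $L\subset L_q$ have dimension at most $m$, and put
$$\mathcal E=\sup_{f\in\mathbf B^r_{p,\theta}}\operatorname{dist}_q(f,L).$$
Let $f=\sum_{|s|=n}f_s$ be the random sum of Proposition 4, split into blocks. Put $b=2^{rn}(v2^{-n})^{1/p}$. By (2),
$$\operatorname{dist}_q(f_s,L)\lesssim\mathcal Eb,\qquad\operatorname{dist}_q(f,L)\lesssim\mathcal Ebk^{1/\theta}.$$

Let $e_s$ be the residual of a best $L_q$ approximation to $f_s$ from $L$. For new independent signs $\varepsilon_s$, the condition $q\le2$ gives
$$\mathbb E_\varepsilon\Big\|\sum_s\varepsilon_se_s\Big\|_q\le\Big\|\Big(\sum_se_s^2\Big)^{1/2}\Big\|_q\le\Big(\sum_s\|e_s\|_q^q\Big)^{1/q}\lesssim\mathcal Ebk^{1/q}.$$
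The sum $\sum_s\varepsilon_sf_s$ has the same law as $f$. Combining the two estimates with Proposition 4, we get
$$(vk2^{-n})^{1/2}\lesssim\mathbb E\operatorname{dist}_q(f,L)\lesssim\mathcal E\,2^{rn}(v2^{-n})^{1/p}k^{1/\tau}.$$
Choose $v=\lceil2^n/k\rceil$ if $p\le2$, and $v=2^n$ if $p>2$. Then $\mathcal E\gtrsim2^{-rn}k^{1/p_*-1/\tau}$, and (3) finishes the proof. ∎

## 5. The upper bound in Theorem 2

Replacing $p$ by $p_*$ and $\theta$ by $\tau$ enlarges the class. So assume $p\le2$ and $\theta=\tau$. Let $f^{(n)}$ be the $n$-th layer of $f\in\mathbf B^r_{p,\tau}$. By (2) and (4),
$$\|f^{(n)}\|_p\lesssim2^{-rn}k_n^{(1/p-1/\tau)_+}.\tag{10}$$

If $\tau\ge p$, keep the layers up to $n$. This operator has rank $\lesssim N$, and summing (10) gives the error $\lesssim2^{-rn}k^{1/p-1/\tau}$. This is the classical estimate, and it completes the proof of Theorem 1.

Now let $\tau<p$. Increasing $q$ only increases the error, so assume $q=\tau$. The operator in the next lemma is of the type introduced by Malykhin and Ryutin [9]. Their operator spreads the error over many blocks, while ours concentrates it in space. The labelling is inspired by coded caching [7].

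**Lemma 5.** Let $1\le q<p\le2$, let $n$ be large, and let $j\ge2$ be an integer with $k^j\le2^{n/d}$. There is a linear operator $R$ of rank $\lesssim N/j$ such that, for all $f=\sum_{I\in\Lambda}c_I\psi_I$,
$$\|f-Rf\|_q\lesssim j\,k^{1/p-1/q}\,2^{-n/p}\Big(\sum_s|c_s|_p^q\Big)^{1/q}.$$

*Proof.* The $d$ sets $\{s:|s|=n,\ s_i\ge n/d\}$ have equal size and cover all shapes of the layer. Each is covered by two of its subsets of size $\kappa$, where $\kappa$ is a power of two and $k/(2d)\le\kappa\le k$. Splitting $f$ into $2d$ parts, it suffices to treat one such subset $\Sigma$, with its coordinate $i$.

Cut the torus in the direction $x_i$ into $\kappa^{j-1}$ equal dyadic slabs. Label them by the words $(w_1,\dots,w_{j-1})\in\Sigma^{j-1}$. Since $\kappa^{j-1}\le2^{n/d}$, every dyadic box with shape in $\Sigma$ lies in one slab. We may therefore label the wavelets with these shapes by
$$(w_0,w_1,\dots,w_{j-1};b),\qquad1\le b\le2^n\kappa^{1-j},$$
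where $w_0$ is the shape and $(w_1,\dots,w_{j-1})$ is the slab.

Let $U$ permute these wavelets by shifting the word $(w_0,\dots,w_{j-1})$ cyclically to the right, keeping $b$ fixed. Put
$$R=\mathrm{Id}+U+\dots+U^{j-1}.$$
The rank of $R$ is the number of orbits of $U$. A nontrivial shift fixes at most $\kappa^{j/2}$ words. By Burnside's lemma, for $\kappa\ge4$,
$$\operatorname{rank}R\le2^n\kappa^{1-j}(\kappa^j/j+\kappa^{j/2})\le2N/j.$$

Fix $1\le l<j$, and let $f_s$ be the part of $f$ in block $s$. The function $U^lf_s$ involves only boxes in slabs with $w_l=s$. So it is supported in the union $Z_s$ of these slabs and a bounded number of neighbours of each. We have $|Z_s|\lesssim1/\kappa$ and $\sum_s\mathbf 1_{Z_s}\lesssim1$. By Hölder's inequality and (4),
$$\|U^lf\|_q^q\lesssim\sum_s\|U^lf_s\|_q^q\lesssim\sum_s\big(\kappa^{1/p-1/q}2^{-n/p}|c_s|_p\big)^q.$$
Since $f-Rf=-\sum_{l=1}^{j-1}U^lf$, the lemma follows. ∎

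Put $\gamma=1/q-1/p$. Choose $\epsilon\in(0,1)$ with $r>1+\epsilon$ and $r(1-\epsilon)\ge(d-1)\gamma$. Let $l_0=\lceil(1-\epsilon)\log_2n\rceil$. Define a linear method as follows:

- Keep the layers up to $n$.
- On layer $n+l$, for $1\le l\le l_0$, use Lemma 5 with $j_l=\lceil2^{(1+\epsilon)l}\rceil$. This is allowed for large $n$, because $j_l\lesssim n^{1-\epsilon^2}$.
- Discard the remaining layers.

The total rank is $\lesssim N\sum_{l\ge0}2^{-\epsilon l}\lesssim N$. By Lemma 5, (2) and (10), the error is
$$\lesssim2^{-rn}k^{-\gamma}\sum_{l\ge1}2^{(1+\epsilon-r)l}+2^{-r(n+l_0)}\lesssim2^{-rn}k^{-\gamma}.$$
Take the largest $n$ for which the rank bound is at most $m$, and apply (3). This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Put $F_y=F(\cdot-y)$. The classical estimate $\|A_tF\|_1\lesssim2^{-r|t|_1}$ shows that $\mathbf W^r_1$ and all $F_y$ lie in $C\,\mathbf H^r_1$. For such a function $f$, (2) and (4) give
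$$\|f^{(n)}\|_q\lesssim2^{-n(r-1+1/q)}k_n^{1/q},\qquad1\le q\le2.\tag{11}$$
Summing over the discarded layers proves the upper bounds. The lower bounds follow from the next lemma.

**Lemma 6.** Let $L\subset L_1$ have dimension at most $N/2$, and let $|\mathbb T^d\setminus A|\le\delta$. Let $2\le u<\infty$ and $1/u+1/u'=1$. Then, with $c$ independent of $u$,
$$S:=\sup_y\inf_{z\in L}\|(F_y-z)\mathbf 1_A\|_{u'}\ge c\,u^{-2d}\,2^{-rn}k\,(2^n/k)^{1/u}.$$

*Proof.* *Step 1: a dual kernel.* For $J\in\Lambda$, define $\chi_J$ by $F*\chi_J=2^{-rn}\psi_J$. These functions are built like the $\psi_J$, with $\psi$ replaced in coordinate $i$ by the function whose Fourier transform is
$$|\xi|^re^{\mathrm i\pi\alpha_i\operatorname{sgn}(\xi)/2}\widehat\psi(\xi).$$
This transform and its first two derivatives are integrable, so the function is $O((1+|t|)^{-2})$. Hence
$$|\chi_J|\lesssim\sum_{b\in\mathbb Z^d}\prod_i(1+|b_i|)^{-2}\,\mathbf 1_{(J+b)^*},\tag{12}$$
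where $J\mapsto J+b$ shifts the positions cyclically within each block. By Parseval's identity, $\|\phi\|_2\asymp\|F*\phi\|_{\mathbf B^r_{2,2}}$. So (2) gives
$$\Big\|\sum_Jc_J\chi_J\Big\|_2\lesssim2^{-n/2}|c|_2.\tag{13}$$

Let $P$ be the orthogonal projection onto
$$\Big\{c\in\mathbb R^\Lambda:\int_Az\sum_Ic_I\psi_I=0\ \text{ for all }z\in L\Big\}.$$
Then $\operatorname{tr}P\ge N/2$. Define
$$K(x,y)=\sum_{I,J}P_{IJ}\psi_I(x)\chi_J(y).$$
For every $y$, the function $K(\cdot,y)\mathbf 1_A$ annihilates $L$. By (5), (6) and Hölder's inequality,
$$\tfrac14\,2^{-rn}k\le2^{-rn}\int_A|P\Psi|_2^2=\int\!\!\int_AK(x,y)F(x-y)\,dx\,dy\le S\,\|K\|_u .$$
It remains to prove that
$$\|K\|_{L_u(\mathbb T^{2d})}\lesssim u^{2d}(k2^{-n})^{1/u}.\tag{14}$$
For $u=2$ this follows from (13) and $\sum_{I,J} P_{IJ}^2\le N$. By Hölder's inequality, it now suffices to treat $u\ge8$.

*Step 2: overlaps in two variables.* Put
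$$\Theta(D)=\sum_{\rho(I,I')\ge D}|I^*\cap I'^*|^2.$$
For fixed $I$, by (1) and (7), a block at distance $\rho$ contributes $\lesssim2^{-2n-\rho}$. There are at most $(2\rho+1)^d$ such blocks. Therefore $\Theta(D)\lesssim k2^{-n}2^{-D/2}$.

Let $\mathcal G\subset\Lambda\times\Lambda$ have at most $4^j$ elements in each row and in each column. Put
$$\nu(x,y)=\sum_{(I,J)\in\mathcal G}\mathbf 1_{I^*}(x)\mathbf 1_{J^*}(y).$$
Suppose that $\nu(x,y)\ge t>0$. As in Lemma 1, two of the contributing pairs $(I,J)$ and $(I',J')$ satisfy
$$\max\{\rho(I,I'),\rho(J,J')\}\ge D:=ct^{1/(2d)}-1.$$
Sum $|I^*\cap I'^*|\,|J^*\cap J'^*|$ over all such choices in $\mathcal G\times\mathcal G$. Each $(I,I')$ and each $(J,J')$ occurs at most $16^j$ times. The Cauchy–Schwarz inequality gives
$$|\{\nu\ge t\}|\le2\cdot16^j\,\Theta(D)^{1/2}\Theta(0)^{1/2}\lesssim16^jk2^{-n}\,2^{-ct^{1/(2d)}}.$$
Integrating against $ut^{u-1}\,dt$, we obtain
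$$\|\nu\|_u\lesssim u^{2d}(16^jk2^{-n})^{1/u}.$$

Apply this to the sets $\mathcal G=\{(I,J+b):2^{-j}<|P_{IJ}|\le2^{1-j}\}$ for $j\ge1$ and $b\in\mathbb Z^d$. Now (14) follows from (1) and (12), because $\sum_{j\ge1}2^{-j}16^{j/u}\le C$ for $u\ge8$. ∎

**The case $1<q<2$.** By (11), $F\in L_q$. Convolving with an approximate identity shows that every $F_y$ lies in the $L_q$ closure of $\mathbf W^r_1$. This also holds for $q=1$. Apply Lemma 6 with $A=\mathbb T^d$, $u'=q$ and the least $n$ with $N\ge2m$. We get $d_m\gtrsim2^{-n\beta}k^{1/q}$, which by (3) is the claim.

**The case $q=1$.** Take the least $n$ with $N\ge4m$, and let $\dim L\le m$. Write
$$\sup_y\operatorname{dist}_1(F_y,L)=\epsilon\,2^{-rn}k.$$
We may assume $\epsilon\le1$. Let $L'$ be spanned by $L$ and the layers below $n-C$, with the constant $C$ so large that $\dim L'\le N/2$.

Take an Auerbach basis $(z_i)$ of $L'\subset L_1$, and put $w=\sum_i|z_i|$. Then $\int w\le N$, and $|z|\le w\|z\|_1$ for all $z\in L'$. The set $A=\{w\le N/\delta\}$ has complement of measure at most $\delta$.

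Fix $u_0>\max(2,1/r)$. Let $t_y$ be the sum of the layers of $F_y$ from $n-C$ onward. By (11),
$$\|t_y\|_1\lesssim2^{-rn}k,\qquad\|t_y\|_{u_0'}\lesssim2^{-rn}kN^{1/u_0}.$$
Choose $z_y\in L'$ with $\|t_y-z_y\|_1\le\epsilon2^{-rn}k$. Then $\|z_y\|_1\lesssim2^{-rn}k$, and $|z_y|\lesssim N2^{-rn}k$ on $A$. So $e_y=(t_y-z_y)\mathbf 1_A$ satisfies
$$\|e_y\|_1\le\epsilon2^{-rn}k,\qquad\|e_y\|_{u_0'}\lesssim2^{-rn}kN^{1/u_0}.$$
For $u>u_0$, Hölder's inequality gives
$$\|e_y\|_{u'}\lesssim\epsilon^{1-u_0/u}\,2^{-rn}kN^{1/u}.$$
Comparing with Lemma 6 for $L'$, we obtain
$$\epsilon^{1-u_0/u}\gtrsim u^{-2d}k^{-2/u}.$$
Take $u=\log k$. For large $m$ this gives $\epsilon\gtrsim(\log k)^{-2d}\asymp(\log\log m)^{-2d}$, and (3) completes the proof. ∎
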